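# On tangent cones in Whitney equisingular families of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the families of cones that occur as tangent cones in Whitney equisingular families of hypersurfaces, in any dimension and with arbitrary singularities: they are exactly those with constant polar degrees. In such a family the initial forms have diffeomorphic Milnor fibres, and the projectivized tangent cones have isotopic regular neighbourhoods. Whitney equisingularity forces the tangent cones to be homeomorphic if and only if the ambient dimension is at most three. In high dimension, every degeneration of projective varieties can be recovered from the topology of the cubic tangent cones of a Whitney equisingular family of isolated singularities. We also prove that the cohomology of the projectivized tangent cones is constant for strict complete intersections.

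## 1. Introduction

Problem B of Zariski [Z] asks whether topologically equivalent hypersurface germs have homeomorphic projectivized tangent cones. Fernández de Bobadilla [FB] showed that they need not. Counterexamples in three and four variables, to the version that also prescribes the local singularity types of the cone, are given in [AFLM].

Giles Flores, Silva and Snoussi [GSS] studied the problem in Whitney equisingular families. For curves they found an additional invariant whose constancy preserves the tangent cone. For surfaces they showed that the cone can change, using a reducible example in $\mathbb C^4$. This leaves open how much of the cone Whitney's conditions do control. We begin with the following question.

**Question 1:** *Which families of cones are the tangent cones of a Whitney equisingular family of hypersurfaces?*

The answer is numerical. A family of homogeneous polynomials occurs as a family of initial forms if and only if its polar degrees are constant, and it then occurs with isolated singularities (Theorem 3.1). For plane curves the only non-trivial polar degree is the number of tangents minus one. For isolated singularities, the necessity of the condition is closely related to Teissier's theorem on the constancy of the Jacobian Newton polygon [T2].

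**Question 2:** *Which topological properties of the tangent cone are preserved in such a family?*

Budur, Fernández de Bobadilla, Lê and Nguyen [BFLN] conjectured that the homotopy type of the Milnor fibre of the initial form is a topological invariant. For arbitrary pairs of germs this would imply Zariski's multiplicity conjecture (see [S]), to which counterexamples have been announced in [O]. In $\mu$-constant families of isolated singularities, Fernández de Bobadilla and Pełka proved that the homology of this fibre is constant [FP, Remark 8.2].

Under Whitney equisingularity, with no restriction on the singularities, we prove that its diffeomorphism type is constant. The projectivized cones also have isotopic regular neighbourhoods, so their homotopy type is constant (Theorem 4.1). A cohomological version holds for strict complete intersections (Theorem 6.1).

**Question 3:** *In which dimensions does Whitney equisingularity give a positive answer to Problem B?*

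The answer is positive for hypersurfaces in $\mathbb C^n$ with $n\le 3$ (Theorem 4.2) and negative for every $n\ge4$ (Example 5.2). In high dimension the failure is universal: the homeomorphism type of the tangent cone can record that of an arbitrary varying projective variety (Theorem 5.3).

Whitney's conditions are used throughout. We do not settle the conjecture of [BFLN] for $\mu$-constant families that are not Whitney equisingular.

We write $(x,t)$ for coordinates on $\mathbb C^n\times\mathbb C$ and $D$ for the gradient in $x$. The letter $T$ denotes a small disc in the $t$-axis, which we shrink when necessary. A *form* is a homogeneous polynomial.

## 2. Preliminary results

### 2.1. Whitney equisingularity

**Definition 2.1.** Let $X\subset\mathbb C^n\times T$ be an analytic set containing $T$. We call $X$ *Whitney equisingular* if, near the origin, $T$ is a stratum of a complex analytic Whitney stratification of $X$. A family of functions $f_t=f(\cdot,t)$, with $f$ reduced, is called Whitney equisingular if $X=V(f)$ is.

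For an isolated singularity, $\mu^{(i)}$ denotes the Milnor number of the restriction to a general $i$-dimensional linear subspace.

**Theorem 2.2.**

(a) *If $f_t$ is Whitney equisingular, then near the origin*
$$|\partial_tf|\le C\,|x|\,|Df|. \tag{1}$$

(b) *A family of isolated hypersurface singularities with constant $\mu^{(1)},\dots,\mu^{(n)}$ is Whitney equisingular. For plane curves, the constancy of $\mu^{(2)}$ is enough.*

(c) *A stratum $S$ satisfies Whitney's conditions along $T$ at the origin if and only if $|\tau|\le C|x||\xi|$ for all covectors $\xi\,dx+\tau\,dt$ conormal to $S$ at points $(x,t)$ near the origin.*

Statement (a) is the condition $w_f$, proved in [BMM] and [P]. For (b) see [T1] and [T4]. Statement (c) is the equivalence with Verdier's condition $(w)$, proved in [T3].

### 2.2. The invariants

Let $F\neq0$ be a form of degree $m\geq 2$ on $\mathbb C^n$, not necessarily reduced. Let $Z(F)\subset\mathbb P^{n-1}$ be its zero set and $U(F)$ the complement.

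**Definition 2.3.** Let $\Gamma_F\subset\mathbb P^{n-1}\times\mathbb P^{n-1}$ be the closure of the graph of $[x]\mapsto[DF(x)]$, and let $h,k$ be the hyperplane classes of the two factors. The *polar degrees* of $F$ are
$$p_j(F)=\Gamma_F\cdot h^{n-1-j}k^j,\qquad 0\le j\le n-1 .$$

**Theorem 2.4** ([DP], [H]). *For a general flag of linear subspaces,*
$$p_j(F)=(-1)^j\chi\big(U(F)\cap(\mathbb P^j\setminus\mathbb P^{j-1})\big).$$

Hence $p_j$ depends only on the set $Z(F)$, and it is unchanged by restriction to a general linear subspace of $\mathbb C^n$ of dimension greater than $j$. Knowing the $p_j$ amounts to knowing the Chern–Schwartz–MacPherson class of $Z(F)$ in $\mathbb P^{n-1}$ [A]. If the reduced hypersurface $Z(F)$ has degree $d$, then
$$p_1=d-1,\qquad\text{and, when } n=3,\qquad p_2=(d-1)^2-\sum_{P}\mu(Z(F),P). \tag{2}$$

For $0\le i\le n$ we set
$$\nu_i(F)=m^i-\sum_{j<i}p_j(F)\,m^{i-1-j}.$$
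Since $\nu_{i+1}=m\nu_i-p_i$, the two sequences determine each other.

The next lemma is a formula of Lê–Yomdin type (compare [M]), with no assumption on the singularities of $Z(F)$.

**Lemma 2.5.** *For a general form $g$ of degree $m+1$, the Milnor number of $F+g$ at the origin is $\nu_n(F)$.*

*Proof.* For general $g$, the gradient $Dg$ vanishes only at $0$. By Bézout's theorem, $DF+Dg=0$ has $m^n$ solutions in $\mathbb C^n$, counted with multiplicity. We count the non-zero ones.

Write $x=ry$, with $r\ne0$ and $y$ in an affine hyperplane not containing $0$. The equations become $DF(y)+rDg(y)=0$. Eliminating $r$ identifies the scheme of non-zero solutions with the part of $\Gamma_F\cap\Gamma_g$ lying over $\{DF\neq0\}$.

The part of $\Gamma_F$ lying over $\{DF=0\}$ has dimension at most $n-2$. For fixed $([x],[\xi])$, the condition $Dg(x)\in\mathbb C\xi$ has codimension $n-1$ in the space of forms, because $g\mapsto Dg(x)$ is surjective. So $\Gamma_g$ avoids that part for general $g$.

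The class of $\Gamma_g$ is $\sum_j(mh)^{n-1-j}k^j$. The number of non-zero solutions is therefore $\sum_jp_j(F)m^{n-1-j}$. ∎

**Corollary 2.6.** *Let $1\le i\le n$. For a linear map $A:\mathbb C^i\to\mathbb C^n$ and a form $g$ of degree $m+1$ on $\mathbb C^i$,*
$$\mu(F\circ A+g)\ge\nu_i(F),$$
*with equality on a dense Zariski open set of pairs $(A,g)$. In particular, $\mu^{(i)}(F+g)\geq\nu_i(F)$ for every form $g$ of degree $m+1$ on $\mathbb C^n$, with equality for general $g$.*

*Proof.* The Milnor number is upper semicontinuous in $(A,g)$, so it takes its minimum on a dense Zariski open set. For general $A$, the polar degrees of $F\circ A$ are $p_0(F),\dots,p_{i-1}(F)$. Lemma 2.5 then shows that the minimum is $\nu_i(F)$. The last assertion follows because restriction of forms to a subspace is surjective. ∎

## 3. The cones that occur in an equisingular family

We now answer Question 1.

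**Theorem 3.1.** *Let $F_t=F(\cdot,t)$ be a holomorphic family of forms of degree $m\ge2$ on $\mathbb C^n$, with $F_0\neq0$. The following statements about small $t$ are equivalent.*

(a) *$F_t$ is the initial form of $f_t$ for some Whitney equisingular family $f_t$, with arbitrary singularities.*

(b) *There is a constant $C$ such that, for all $x\in\mathbb C^n$,*
$$|\partial_tF|\le C\,|x|\,|DF|. \tag{3}$$

(c) *The polar degrees $p_j(F_t)$ do not depend on $t$.*

(d) *For a general form $g$ of degree $m+1$, the family $F_t+g$ is a Whitney equisingular family of isolated singularities.*

*Moreover, the initial forms of any Whitney equisingular family of singular hypersurfaces form a holomorphic family as above.*

*Proof.* **(a) ⇒ (b), and the last assertion.** Let $f_t$ be Whitney equisingular. Let $m$ be the order of $f$ along $T$, and let $F$ be the part of $f$ of degree $m$ in $x$. Apply (1) at $(\lambda x,t)$, divide by $|\lambda|^m$ and let $\lambda\to0$. This gives (3).

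Suppose that $F=t^aG$ with $a\ge1$ and $G_0\ne0$. At a point $x$ with $G_0(x)\neq0$, inequality (3) gives $|t|^{a-1}=O(|t|^a)$, which is false. Hence $F_0\ne0$, and $F_t$ is the initial form of $f_t$ for all small $t$.

**(b) ⇒ (c).** Fix $i$ with $1\le i\le n$. Let $W$ be the vector space of pairs $w=(A,g)$ of Corollary 2.6, and put
$$\Phi(y,w,t)=F_t(Ay)+g(y),\qquad y\in\mathbb C^i .$$
The derivative of $\Phi$ with respect to $A$ is $DF_t(Ay)\otimes y$. So (3) yields
$$|\partial_t\Phi|\le C\,\|A\|\,|D_w\Phi|. \tag{4}$$

Let $\mathcal C$ be the closure of $\{y\ne0,\ D_y\Phi=0\}$ in $\mathbb C^i\times W\times T$. For $y\ne0$ the map $g\mapsto Dg(y)$ is surjective. The set $\{y\ne0,\ D_y\Phi=0\}$ is therefore an affine bundle over the space of triples $(y,A,t)$ with $y\neq0$. It follows that $\mathcal C$ is analytic of pure dimension $\dim W+1$, and that neither $t$ nor $y$ vanishes identically on a component of $\mathcal C$.

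We claim that $H=\{0\}\times W\times\{0\}$ is not contained in $\mathcal C$. Suppose it is. In the normalization of $\mathcal C$, choose a divisor $H'$ dominating $H$. Near a general point of $H'$ there are coordinates $(w,\sigma)$ in which $H'=\{\sigma=0\}$ and $t=\sigma^e$, with $e\ge1$.

Let $c(w,\sigma)$ be the restriction of $\Phi$. Since $D_y\Phi=0$ on $\mathcal C$,
$$D_wc=D_w\Phi,\qquad \partial_\sigma c=e\,\sigma^{e-1}\partial_t\Phi. \tag{5}$$
The components of $D_w\Phi$ include all monomials of degree $m+1$ in $y$, so $c\not\equiv0$. On the other hand, $c$ vanishes on $H'$, where $y=0$. Near a general point of $H'$ we can thus write $c=\sigma^au$, with $a\ge1$ and $u$ a unit.

Then $D_wc=O(|\sigma|^a)$, and (4) and (5) give $\partial_\sigma c=O(|\sigma|^a)$. But $\partial_\sigma c$ has order exactly $a-1$. This contradiction proves the claim.

Choose $w_0$ with $(0,w_0,0)\notin\mathcal C$. There are a ball $B$ around $0\in\mathbb C^i$ and a connected neighbourhood $W_0\times T_0$ of $(w_0,0)$ such that, for $(w,t)\in W_0\times T_0$, the origin is the only critical point of $\Phi(\cdot,w,t)$ in $\overline B$. Its Milnor number is therefore constant on $W_0\times T_0$.

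For each $t\in T_0$, Corollary 2.6 shows that this number equals $\nu_i(F_t)$ for some $w\in W_0$. So every $\nu_i(F_t)$ is constant, and hence so is every $p_j(F_t)$.

**(c) ⇒ (d).** Choose $g$ such that $\mu^{(i)}(F_0+g)=\nu_i(F_0)$ for all $i$. By Corollary 2.6 and semicontinuity in $t$,
$$\nu_i(F_t)\le\mu^{(i)}(F_t+g)\le\mu^{(i)}(F_0+g)=\nu_i(F_0).$$
The outer terms are equal by (c), so Theorem 2.2(b) applies.

**(d) ⇒ (a)** is immediate. ∎

## 4. The problem of the topology of the tangent cone

In this section $f_t$ is a Whitney equisingular family of singular hypersurfaces in $\mathbb C^n$. We write $F_t$ for the initial forms, $m$ for their degree, and $Z_t=Z(F_t)$ for the projectivized tangent cones.

### 4.1. Complements and neighbourhoods

**Theorem 4.1.** *The following hold for all small $t$.*

(a) *There is a diffeomorphism*
$$\varphi_t:\mathbb C^n\setminus V(F_0)\to\mathbb C^n\setminus V(F_t)$$
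*that commutes with multiplication by $\mathbb C^*$ and satisfies $F_t\circ\varphi_t=F_0$. In particular, the Milnor fibres $\{F_t=1\}$ are diffeomorphic, compatibly with their monodromies, and the complements $\mathbb P^{n-1}\setminus Z_t$ are diffeomorphic.*

(b) *There is $\eta>0$, independent of $t$, such that the sets*
$$N_t=\{[x]:|F_t(x)|^2\le\eta\,|x|^{2m}\}$$
*are smooth compact manifolds with boundary, ambient isotopic in $\mathbb P^{n-1}$, and each inclusion $Z_t\subset N_t$ is a homotopy equivalence. In particular, the homotopy type of $Z_t$ is constant.*

*Proof.* (a) By Euler's formula, $DF\ne0$ wherever $F\neq0$. On that set we use Kuo's vector field. For fixed $t$, consider the equation
$$\dot x=-\,t\,\frac{\partial_tF\cdot\overline{DF}}{|DF|^2}(x,st),\qquad s\in[0,1].$$
Along a solution, $F(x(s),st)$ is constant, and (3) gives $|\dot x|\le C|t||x|$. The solution therefore stays in a compact subset of $\{F\ne0\}$ and exists on all of $[0,1]$. The same is true backwards in time.

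The right-hand side is multiplied by $\lambda$ when $x$ is replaced by $\lambda x$, for any $\lambda\in\mathbb C^*$. So the time-one map has the required properties.

(b) Put $\rho([x],t)=|F_t(x)|^2/|x|^{2m}$. Suppose that $|x|=1$ and that $[x]$ is a critical point of $\rho(\cdot,t)$ with $\rho>0$. Then $DF/F=m\bar x$, so (3) gives
$$|\partial_tF|\le Cm\,|F|. \tag{6}$$

We claim that, for some $\eta>0$ and all small $t$, the function $\rho(\cdot,t)$ has no critical value in $(0,\eta]$. Otherwise the curve selection lemma gives a real analytic arc $([x(s)],t(s))$ with $t(0)=0$ and $\rho=0$ at $s=0$, which consists of such critical points for $s>0$. Along this arc, (6) implies
$$\Big|\frac{d}{ds}\log\rho\Big|=\Big|2\,\mathrm{Re}\Big(t'(s)\frac{\partial_tF}{F}\Big)\Big|\le2Cm\,|t'(s)|.$$
Thus $\log\rho$ stays bounded as $s\to0$, a contradiction.

The hypersurface $\{\rho=\eta\}$ is now proper and submersive over $T$, which gives the isotopy. For fixed $t$ and $0<\varepsilon<\eta$, the gradient flow retracts $N_t$ onto $\{\rho(\cdot,t)\le\varepsilon\}$. For small $\varepsilon$, the latter set is a regular neighbourhood of $Z_t$ [Du]. ∎

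### 4.2. Curves and surfaces

**Theorem 4.2.** *If $n\le3$, then for all small $t$ the pairs $(\mathbb P^{n-1},Z_0)$ and $(\mathbb P^{n-1},Z_t)$ are homeomorphic. So are the pairs $(\mathbb C^n,V(F_0))$ and $(\mathbb C^n,V(F_t))$. The singularities need not be isolated, and the cones need not be reduced.*

*Proof.* For $n=2$, the number of lines is $p_1+1$, which is constant by Theorem 3.1.

Let $n=3$, and let $R$ be the product of the distinct irreducible factors of $F$ in $\mathbb C\{t\}[x]$. It is a form in $x$, say of degree $d$, and $R_t$ is reduced for small $t\ne0$. Since $p_1$ is constant, (2) shows that $R_0$ is reduced too. Since $p_2$ is constant, so is the total Milnor number of the plane curves $Z_t$.

Near a singular point $P$ of $Z_0$, the Milnor numbers of $Z_t$ add up to at most $\mu(Z_0,P)$. Equality must therefore hold at each $P$. The non-splitting theorem [L] says that in this case $Z_t$ has exactly one singular point near $P$.

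The singular points thus form disjoint holomorphic sections with constant Milnor number. By Theorem 2.2(b), these sections, the rest of $\{R=0\}$, and its complement form a Whitney stratification of $\mathbb P^2\times T$. The projection to $T$ is a submersion on each stratum.

Thom's first isotopy lemma gives an isotopy of $\mathbb P^2$ carrying $Z_0$ to $Z_t$. It lifts to the Hopf bundle $S^5\to\mathbb P^2$, and the lift extends radially to $\mathbb C^3$. ∎

## 5. Examples and counterexamples

The examples use forms that are linear in some of the variables, as in Perazzo's cubic. The idea of changing a tangent cone by degenerating a discriminant along its singular locus goes back to [FB].

### 5.1. Forms linear in a group of variables

Let $N\geq2$, and let $A_1,\dots,A_e$ be forms of the same positive degree in $u\in\mathbb C^N$, with no common zero other than $0$. Some of them may vanish identically. Put
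$$F(w,u)=\sum_i w_iA_i(u). \tag{7}$$
The hypersurface $V=V(F)$ has dimension $\delta=e+N-1$ and is smooth where $u\ne0$.

**Lemma 5.1.**

(a) *Every holomorphic deformation of $F$ among forms of type (7) satisfies (3).*

(b) *Let $P=(w_0,0)$, let $q=F(w_0,\cdot)$, and let $K=\{q=0\}\cap S^{2N-1}$. Then*
$$H_{2\delta-i}(V,V\setminus P;\mathbb F_2)\cong H^i(K;\mathbb F_2)\qquad\text{for }0\le i\le2N-4 .$$

*Proof.* (a) Let $d$ be the degree of the $A_i$. For small $t$ we have $|\partial_tF|\le C|w||u|^d$ and $|D_wF|\ge c|u|^d$, with $c>0$.

(b) Let $O=\{|w-w_0|<\varepsilon,\ |u|<\varepsilon\}$, with $\varepsilon$ small. By the local conic structure, the local homology of $V$ at $P$ is the Borel–Moore homology of $V\cap O$.

Let $V^\circ=(V\cap O)\setminus\{u=0\}$. The set removed is an open ball of real dimension $2e$, so removing it can change Borel–Moore homology only in degrees $2e$ and $2e+1$. These degrees correspond to $i=2N-2$ and $i=2N-3$. In the stated range, Poincaré duality on the manifold $V^\circ$ therefore identifies the left-hand side with $H^i(V^\circ;\mathbb F_2)$.

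For fixed $u\ne0$, the equation $F=0$ defines an affine hyperplane in the $w$-space. Its distance from $w_0$ is $|q(u)|/|A(u)|$, where $A=(A_1,\dots,A_e)$. Hence $V^\circ$ is a bundle of open balls over
$$\{0<|u|<\varepsilon,\ |q(u)|<\varepsilon|A(u)|\}.$$
By homogeneity, this set is the product of an interval with a small semialgebraic neighbourhood of $K$ in the sphere. So $V^\circ$ is homotopy equivalent to $K$. ∎

Away from the origin, $V$ is locally the product of $Z(F)$ with a disc. The lemma therefore also computes the local homology of $Z(F)$, with degrees lowered by two.

**Example 5.2.** *Theorem 4.2 fails for every $n\ge4$, even for isolated singularities.*

On $\mathbb C^n$, with coordinates $x,y,u,v,z_1,\dots,z_{n-4}$, consider
$$f_t=x(u^3+tuv^2)+yv^3+x^5+y^5+\sum_j z_j^5 .$$
Give weight $4$ to $u,v$ and weight $3$ to the other variables. Then $f_t$ is weighted homogeneous of degree $15$. The function $f_0$ has an isolated critical point, being a sum of such functions in separate variables.

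Let $r\leq1$ be a weighted radius, that is, a norm-like function of weight $1$. The partial derivatives of $f_t$ have weights $11$ and $12$, so $|Df_t|\ge cr^{12}$ for small $t$. Hence
$$|\partial_tf|=|xuv^2|\le C|x|\,|Df| .$$
By Theorem 2.2(c), this is a Whitney equisingular family of isolated singularities.

The initial form $F_t=x(u^3+tuv^2)+yv^3$ is of type (7), with $N=2$. Let $B_t\subset Z_t$ be the set of points where the local homology in top degree has dimension $3$. By Lemma 5.1(b) with $i=0$, these are the points with $u=v=0$ at which the binary cubic $xu^3+txuv^2+yv^3$ has three distinct roots. Its discriminant is $-x^2(4t^3x^2+27y^2)$, so
$$\overline{B_t}\setminus B_t=\{u=v=0,\ \ x(4t^3x^2+27y^2)=0\}.$$

This set is defined by the topology of $Z_t$ alone. It is a union of two linear spaces of dimension $n-4$ when $t=0$, and of three when $t\ne0$. Its top homology distinguishes the two cases, so $Z_0$ and $Z_t$ are not homeomorphic. The same argument shows that the affine tangent cones are not homeomorphic.

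### 5.2. Every degeneration occurs

**Theorem 5.3.** *Let $Y_t\subset\mathbb P^r$, $t\in T$, be any family of projective algebraic sets defined by forms with coefficients holomorphic in $t$. There is a Whitney equisingular family of isolated hypersurface singularities of multiplicity three with the following properties.*

(a) *The projectivized tangent cones $Z_t$ are normal.*

(b) *Each $Z_t$ contains an algebraic subset $\Sigma_t$ isomorphic to $Y_t$.*

(c) *Every homeomorphism $Z_s\to Z_t$ maps $\Sigma_s$ onto $\Sigma_t$.*

*In particular, $Z_s$ and $Z_t$ can be homeomorphic only if $Y_s$ and $Y_t$ are.*

*Proof.* After a Veronese embedding, we may assume that $Y_t$ is defined by quadrics $q_1,\dots,q_k$ in $y\in\mathbb C^a$. Let $z$ be the generic symmetric $a\times a$ matrix, and write $q_j(y,t)=\ell_j(yy^{\mathsf T},t)$ with $\ell_j$ linear in $z$.

Choose $c$ such that $N=a+2k+c$ satisfies $c(c-1)/2\ge N\geq3$. Form the block diagonal $N\times N$ matrix
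$$M(z,t)=\operatorname{diag}(z,\ \ell_1,\ell_1,\ \dots,\ \ell_k,\ell_k,\ 0_c).$$
It has rank at most one exactly when $z$ has rank at most one and all the $\ell_j$ vanish. The projectivization of this locus is the image of $Y_t$ under $y\mapsto yy^{\mathsf T}$.

Let $S(x)=\sum_{i=1}^Nx_iS_i$, where the $S_i$ are general symmetric $N\times N$ matrices. They have two properties.

1. The quadrics $u^{\mathsf T}S_iu$ have no common zero other than $0$.
2. For $x\ne0$, the lower right $c\times c$ block of $S(x)$ has rank at least two. Indeed, the symmetric $c\times c$ matrices of rank at most one form a cone of codimension $c(c-1)/2\ge N$.

Now put
$$F_t(x,z,u)=u^{\mathsf T}\big(S(x)+M(z,t)\big)u .$$
By property 1, this cubic is of type (7), with $w=(x,z)$. By Lemma 5.1(a) and Theorem 3.1, it is the initial form of a Whitney equisingular family of isolated singularities.

The singular locus of $Z_t$ is $\{u=0\}$, which has codimension $N-1\ge2$ in $Z_t$. This proves (a).

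Let $\Sigma_t\subset\{u=0\}$ be the locus where $S(x)+M(z,t)$ has rank at most one. Property 2 forces $x=0$ on this locus, so $\Sigma_t\cong Y_t$. This proves (b).

For (c), take a point of $\{u=0\}$ where the matrix has rank $b$, and let $K$ be as in Lemma 5.1.

- If $b\le1$, then $K$ is a sphere of dimension $2N-1$ or $2N-3$. It has no cohomology in degrees $1,\dots,2N-4$.
- If $b\ge2$, then $K$ is the join of $S^{2N-2b-1}$ with the Stiefel manifold of orthonormal $2$-frames in $\mathbb R^b$. This manifold has non-zero reduced cohomology modulo $2$ in degree $b-2$. Hence $H^{2N-b-2}(K;\mathbb F_2)\ne0$, and $1\le 2N-b-2\le2N-4$.

Let $B_t$ be the set of points of $Z_t$ with non-zero local homology modulo $2$ in some degree $2\dim_{\mathbb C} Z_t-i$, where $1\le i\le2N-4$. Smooth points do not belong to $B_t$, so Lemma 5.1(b) gives $B_t=\{u=0\}\setminus\Sigma_t$. This set is dense in $\{u=0\}$. Therefore $\Sigma_t=\overline{B_t}\setminus B_t$, a description preserved by homeomorphisms. ∎

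## 6. Families of complete intersections

In higher codimension the homotopy type of the projectivized tangent cone can change: for curves, the number of tangents may vary in a Whitney equisingular family [GSS]. We show that its cohomology cannot change when the initial forms of the equations form a regular sequence.

Let $X\subset\mathbb C^n\times T$ be defined by $f_1,\dots,f_r$. Let $d_i\geq1$ be the order of $f_i$ along $T$, and let $F_i(x,t)$ be its part of degree $d_i$ in $x$. We call $X$ a *family of strict complete intersections* if $F_1(\cdot,0),\dots,F_r(\cdot,0)$ is a regular sequence. For small $t$, the tangent cone of $X_t$ is then defined by the forms $F_i(\cdot,t)$. We denote its projectivization by $Z_t$.

**Theorem 6.1.** *If a family of strict complete intersections is Whitney equisingular, then the specialization map $H^*(Z_0;\mathbb Z)\to H^*(Z_t;\mathbb Z)$ is an isomorphism for all small $t$.*

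*Proof.* Let $\Bbbk$ be a field. Define $\mathcal X$ in the $(x,t,\lambda)$-space by the equations $\lambda^{-d_i}f_i(\lambda x,t)=0$. Its fibre over $\lambda=0$ is $\mathcal N=V(F_1,\dots,F_r)$.

Both $\mathcal X$ and $\mathcal N$ are local complete intersections, so their constant sheaves, shifted by the dimension, are perverse [D, Chapter 5]. Consider the triangle of nearby and vanishing cycles of $\lambda$:
$$\Bbbk_{\mathcal N}[\dim\mathcal N]\to\psi\to\phi\xrightarrow{+1}.$$
All three terms are perverse, so this is a short exact sequence of perverse sheaves. Consequently the microsupport of $\Bbbk_{\mathcal N}$ is contained in that of $\psi$ [KS, §10.3].

Up to shift, $\psi$ is the specialization of $\Bbbk_X$ along $T$. By [KS, Theorem 6.4.1], every point of its microsupport is a limit of points $(x,t;\xi,\tau)$ such that
$$(\lambda x,t;\xi,\lambda\tau)\in SS(\Bbbk_X),\qquad\lambda\to0^+ .$$
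The set $SS(\Bbbk_X)$ lies in the union of the conormal bundles of the Whitney strata. Theorem 2.2(c) therefore gives $|\lambda\tau|\le C|\lambda x||\xi|$. Dividing by $\lambda$ and passing to the limit, we obtain
$$|\tau|\le C|x||\xi|\qquad\text{on } SS(\Bbbk_{\mathcal N}).$$

Let $\mathcal Z\subset\mathbb P^{n-1}\times T$ be the projectivization of $\mathcal N$, and let $\pi:\mathcal Z\to T$ be the projection. The last inequality shows that $SS(\Bbbk_{\mathcal Z})$ contains no non-zero multiple of $dt$.

Since $\pi$ is proper, the microsupport of $R\pi_*\Bbbk_{\mathcal Z}$ lies in the zero section [KS, Proposition 5.4.4]. Its cohomology sheaves are thus locally constant, on a disc that does not depend on $\Bbbk$. The specialization map is an isomorphism over every field, and hence over $\mathbb Z$. ∎

For curves, the rank of $H^0(Z_t)$ is the number of tangents. This gives a further answer to the first question of [GSS], with no assumption on their $s$-invariant.

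**Corollary 6.2.** *In a Whitney equisingular family of strict complete intersection curves, the number of tangents is constant.*
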